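# Motion of slender rigid filaments in a Stokes flow beyond collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ round rigid filaments of radius $\varepsilon$, curved or straight, carried by a background flow in a three-dimensional Stokes fluid with no-slip conditions. Höfer, Prange and Sueur proved that, as $\varepsilon\to0$, curved filaments follow decoupled first-order ODEs until two centerlines meet. We derive the limit system through and after such collisions, as long as the centerlines cross transversally and the contact constraints are independent. The filaments never touch, but the film between them can thin to $\exp(-c/(\varepsilon^2|\log\varepsilon|))$. In the limit this film is a ball joint, which breaks when the time integral of its normal force returns to zero. For an open set of impacts another regime is selected, in which the centerlines slide with friction under zero normal force. We give an explicit rule that decides between the regimes, and prove convergence of the whole family when this rule is nondegenerate. We also identify the limit of the fluid velocity.

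## 1 Introduction

A thin fibre occupies almost no volume but sweeps out a large one, so fibres carried by a flow meet even when they are few. Reduced models replace each fibre by its centerline, and must therefore say what happens when two centerlines cross. Usually a contact law is added by hand. Here we derive it from the Stokes equations.

We consider the Newton–Stokes system of Höfer, Prange and Sueur [9]. They proved that the centerlines converge to solutions of decoupled first-order equations before the first time $\hat T$ at which two limit curves meet. They asked whether this description extends up to a collision [9, Open Problem 3.7]. In general it cannot extend further in the same form, since decoupled curves pass through each other and solids do not.

Our main results, Theorems 3.3 and 3.5, give the limit up to, through and after collisions. Let us describe it for two filaments with one crossing. Let $q$ be the position of the curves, $Y^\flat$ their decoupled velocity, $d$ their distance and $n$ their common normal. Let $Jq'$ be the relative velocity at the crossing, and $J^*\lambda$ the velocity produced by opposite forces $\pm\lambda$ applied there. Then

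$$q'=Y^\flat+J^*\lambda,\qquad \Gamma'=\lambda\cdot n,\qquad d\ge0,\quad\Gamma\ge0,\quad d\,\Gamma=0,$$

where the new unknown $\Gamma$ measures the logarithm of the film thickness. There are three regimes.

| Regime | State | Law |
|---|---|---|
| open | $d>0$ | $\lambda=0$ |
| hinged | $\Gamma>0$ | $Jq'=0$ |
| sliding | $d=\Gamma=0$ | $n\cdot Jq'=0$ and $\lambda=-mBJq'$ |

Here $B$ is an explicit tangential friction matrix, and the coefficient $m>0$ is an unknown. Thus the hydrodynamic decoupling of [9] ends at $\hat T$, and frictionless non-penetration is in general the wrong continuation. Hinged filaments push, pull and drag each other, and they remember how hard they have been pressed together.

Section 2 describes the system. Section 3 contains the statements, the plan of the proof, a comparison with earlier work and the cases that remain open.

## 2 Setting of the problem

### 2.1 Geometry of the filaments

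For $1\le i\le N$, let $\gamma_i$ be a smooth embedded curve parametrized by arc length, closed or with two ends. Straight segments are allowed. Let $\mathcal Q$ be the manifold of configurations $q=(q_1,\dots,q_N)$, where $q_i$ is the composition of $\gamma_i$ with a rigid motion. We denote the image of $q_i$ by $\mathcal C_i$ and its unit tangent by $\tau_i$. The filaments are the tubes

$$\mathcal S_i=\{q_i(s)+y:\ y\perp\tau_i(s),\ |y|\le\varepsilon\}.$$

The filament $\mathcal S_i$ has a constant density $\varrho_i>0$ independent of $\varepsilon$. It moves with a rigid velocity field $v_i$, of angular velocity $\omega_i$.

### 2.2 The Newton–Stokes system

The fluid velocity and pressure are $u^\flat+u^{\mathfrak p}$ and $p^\flat+p^{\mathfrak p}$. The background flow is given, with $u^\flat\in W^{2,\infty}$ and $p^\flat\in W^{1,\infty}$ on $(0,\infty)\times\mathbb R^3$, and $\operatorname{div}u^\flat=0$. The perturbation $u^{\mathfrak p}\in\dot H^1(\mathbb R^3)$ is divergence-free and solves

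$$-\Delta u^{\mathfrak p}+\nabla p^{\mathfrak p}=0\ \text{ outside }\textstyle\bigcup_i\mathcal S_i,\qquad u^{\mathfrak p}=v_i-u^\flat\ \text{ in }\mathcal S_i.$$

The filaments are accelerated only by the fluid stress. After an integration by parts, Newton's equations take the following form. Let $Z_1,\dots,Z_N$ be fixed rigid fields. Let $\varphi$ be an *extension* of $Z$, that is, a divergence-free field in $\dot H^1(\mathbb R^3)$ equal to $Z_i$ on each $\mathcal S_i$. Then

$$\frac d{dt}\sum_i\int_{\mathcal S_i}\varrho_iv_i\cdot Z_i=-\int_{\mathbb R^3}\nabla u^{\mathfrak p}:\nabla\varphi+\sum_i\int_{\mathcal S_i}(\Delta u^\flat-\nabla p^\flat)\cdot Z_i.\tag{2.1}$$

The derivative of the kinetic energy is the right-hand side of (2.1) with $Z_i=v_i$.

We fix disjoint initial centerlines and initial velocities, all independent of $\varepsilon$. By [9, Proposition 2.2], there is a unique maximal solution on an interval $[0,T_\varepsilon^{\max})$. If $T_\varepsilon^{\max}<\infty$, the minimal distance between the filaments tends to zero at that time. The proof of that result, at fixed $\varepsilon$, applies to straight filaments as well.

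We write $q^\varepsilon(t)$ for the configuration, and keep it constant after $T^{\max}_\varepsilon$.

## 3 Main results

### 3.1 A few general notations

Throughout, $L=|\log\varepsilon|$ and $\varepsilon$ is small. The constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$ and of the gaps between the filaments.

A tangent vector $Y\in T_q\mathcal Q$ is identified with a family of rigid fields $Y_i$. If $\mathcal C_i$ is straight, we choose $Y_i$ with no rotation about its axis. Set

$$\mathsf k(\tau)=4\pi\,\mathrm{Id}-2\pi\,\tau\otimes\tau,\qquad I_{\mathcal C}[v,w]=\int_{\mathcal C}\mathsf k(\tau)v\cdot w\,d\mathcal H^1,\qquad\langle Y,Z\rangle=\sum_iI_{\mathcal C_i}[Y_i,Z_i].$$

The last expression is a Riemannian metric on $\mathcal Q$. Adjoints and projections refer to it. Define $Y^\flat(t,q)$ by $\langle Y^\flat,Z\rangle=\sum_iI_{\mathcal C_i}[u^\flat,Z_i]$ for all $Z$. The limit system of [9] is $q'=Y^\flat$.

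With the Stokes kernel $S(x)=\frac1{8\pi|x|}\big(\mathrm{Id}+\frac{x\otimes x}{|x|^2}\big)$, we also set

$$U_{\mathcal C}[v](x)=\int_{\mathcal C}S(x-y)\,\mathsf k(\tau)v(y)\,d\mathcal H^1(y).$$

### 3.2 Limit dynamics

A *contact* $k$ of $q$ is a point $x_k\in\mathcal C_i\cap\mathcal C_j$ with $i<j$. We set $J_kY=(Y_j-Y_i)(x_k)$.

**Definition 3.1.** A configuration is *regular* if:

- each contact lies on exactly two centerlines, away from their ends, and the two tangents there are not parallel;
- the map $Y\mapsto(J_kY)_k$ is onto.

The second condition holds, for instance, if the graph with the filaments as vertices and the contacts as edges is a forest. Regular configurations form an open set.

Near a regular configuration, each of its contacts continues smoothly to a pair of locally closest points $x_k^-\in\mathcal C_i$, $x_k^+\in\mathcal C_j$. We write $x_k^+-x_k^-=d_kn_k$, where $n_k$ is a smooth unit vector orthogonal to both tangents, and we evaluate $J_k$ at $x_k^-$. Along any path, $d_k'=n_k\cdot J_kq'$.

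Let $\theta_k\in(0,\pi)$ be the angle between the tangents. Define the symmetric matrix $B_k$ by

$$B_kn_k=0,\qquad B_k(\tau_i\pm\tau_j)=\frac23\,\frac{4\mp\cos\theta_k}{5\pm\cos\theta_k}\,(\tau_i\pm\tau_j).\tag{3.1}$$

**Definition 3.2.** Consider a Lipschitz path $q$ of regular configurations, with an orientation of $n_k$ and a number $\Gamma_k$ attached to each contact at each time. It *solves the contact system* if the following holds near every time $t_0$, with $k$ ranging over the contacts of $q(t_0)$. The $n_k$ are continuous, the $\Gamma_k$ (extended by zero where $d_k\neq0$) are Lipschitz, and there are bounded functions $\lambda_k$ such that, almost everywhere,

$$\begin{gathered}q'=Y^\flat+\sum_kJ_k^*\lambda_k,\qquad\Gamma_k'=\lambda_k\cdot n_k,\qquad d_k\ge0,\quad\Gamma_k\ge0,\quad d_k\Gamma_k=0,\\ \lambda_k=0\ \text{ where }d_k>0,\qquad J_kq'=0\ \text{ where }\Gamma_k>0.\end{gathered}\tag{3.2}$$

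We call $k$ *open* if $d_k>0$, *hinged* if $\Gamma_k>0$, and *marginal* if $d_k=\Gamma_k=0$.

### 3.3 Convergence result

**Theorem 3.3.** *The paths $q^\varepsilon$ are uniformly Lipschitz on $[0,\infty)$. Let $q$ be their locally uniform limit along a sequence $\varepsilon\to0$, and let $T^*\in(0,\infty]$ be the first time at which $q$ is not regular. Along a subsequence, the following holds.*

1. *For every $T<T^*$, one has $T_\varepsilon^{\max}>T$ for small $\varepsilon$.*
2. *The path $q$ solves the contact system on $[0,T^*)$.*
3. *For $t<T^*$, the gap between the filaments near a contact $k$ of $q(t)$ is*
$$\exp\Big(-\frac{\Gamma_k(t)\sin\theta_k(t)+o(1)}{6\pi\,\varepsilon^2|\log\varepsilon|}\Big).$$
4. *In the sense of distributions on $(0,T^*)\times\mathbb R^3$,*
$$|\log\varepsilon|\,u^{\mathfrak p}\longrightarrow\sum_iU_{\mathcal C_i}[q_i'-u^\flat].$$

In particular, if $\hat T<\infty$, the whole family converges uniformly on $[0,\hat T]$ to the decoupled motion, whatever the geometry of the first collision. If that collision is regular, then $T^*>\hat T$. No assumption is made on the number of impacts and releases, or on their velocities.

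### 3.4 Selection of the limit

System (3.2) does not prescribe the tangential force at a marginal contact. This matters, because the free motion may push two curves together while a hinge between them would be under tension. Then neither regime is possible.

Single out one contact, drop its index, and suppose that all the other contacts are hinged. Let $\Pi$ be the projection onto the intersection of the kernels of their maps $J_k$. Set

$$\mathcal M=J\Pi J^*,\qquad R=\mathcal M^{-1},\qquad V^\flat=J\Pi Y^\flat.$$

The $3\times3$ matrix $\mathcal M$ is positive definite by regularity. For $m\ge0$, define $V^m\in\mathbb R^3$, $\Lambda^m\in\mathbb R$ and $Y^m\in T_q\mathcal Q$ by

$$n\cdot V^m=0,\qquad R(V^m-V^\flat)=\Lambda^mn-mBV^m,\qquad Y^m=\Pi Y^\flat+\Pi J^*R(V^m-V^\flat).\tag{3.3}$$

Thus $\Lambda^m(t,q)$ is the normal force needed to keep the contact closed when the friction coefficient is $m$. It is the quotient of a polynomial in $m$ of degree at most two by a quadratic polynomial which is positive on $[0,\infty)$. The quantities in (3.3) extend smoothly to $m=\infty$, which corresponds to the hinge, and

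$$\Lambda^0=-\frac{n\cdot V^\flat}{n\cdot\mathcal Mn},\qquad\Lambda^\infty=-n\cdot RV^\flat.\tag{3.4}$$

The selection rule is that $m$ moves instantaneously in $[0,\infty]$, in the direction given by the sign of $\Lambda^m$.

**Definition 3.4.** A solution of the contact system on $[0,T]$ is *simple* if finitely many transition times divide it into phases of the following two kinds.

- No contact is marginal.
- Exactly one contact is marginal, and it *slides*: $q'=Y^{m(t)}$, where $m(t)\in(0,\infty)$ is continuous, $\Lambda^{m(t)}=0$ and $\partial_m\Lambda^{m(t)}<0$.

At each transition time $t_0$, exactly one contact must be marginal. Let $m_0$ be $0$, $\infty$ or $m(t_0-)$, according to whether this contact was open, hinged or sliding just before. We require that, for some sign $\sigma$, the following holds at $(t_0,q(t_0))$.

- **(T1)** One has $\sigma\Lambda^m>0$ for all $m\ne m_0$ near $m_0$ in $[0,\infty]$. If $\Lambda^{m_0}=0$, then also $\sigma(\partial_t+Y^{m_0}\cdot\nabla_q)\Lambda^{m_0}>0$.
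- **(T2)** If $\Lambda$ has no zero in $[0,\infty]$ strictly beyond $m_0$ in the direction $\sigma$, the contact becomes hinged when $\sigma=+1$ and open when $\sigma=-1$. Otherwise the first such zero $m_1$ lies in $(0,\infty)$ and is simple, and the contact slides with $m(t_0+)=m_1$.

Each phase is governed by an ODE with Lipschitz coefficients, so a simple solution is determined by its initial position. The definition covers impact, release, lift-off from sliding, sticking from sliding, and the disappearance of a sliding branch at a fold.

**Theorem 3.5.** *If the initial position gives rise to a simple solution $\hat q$ on $[0,T]$, then the whole family $q^\varepsilon$ converges uniformly to $\hat q$ on $[0,T]$. The other conclusions of Theorem 3.3 hold on this interval without extraction.*

**Proposition 3.6.** *At a regular collision of two straight rods with nonzero normal velocity, a hinge forms. For two circular rings, there is a nonempty open set of initial positions and background flows for which the first collision is followed by sliding.*

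### 3.5 Strategy and organization of the proof

The drag on a filament is of order $1/L$, and we measure forces in this unit. Across a gap $\varepsilon\delta$, the normal force turns out to be the time derivative of

$$\Gamma^\varepsilon\approx\frac{6\pi\varepsilon^2L}{\sin\theta}\log\frac1\delta,$$

even when $\theta$ varies. The tangential friction coefficient is $\mu^\varepsilon=\Gamma^\varepsilon/\varepsilon$. A compression lasting a time of order one therefore produces infinite friction in the limit, which explains the hinge. On times of order $\varepsilon$ one finds $\varepsilon(\mu^\varepsilon)'\approx\Lambda^{\mu^\varepsilon}$, which explains the selection rule.

The modulated energy argument of [9] relies on shape derivatives which blow up at contact. We use the physical energy and explicit test functions instead. Section 4 proves bounds valid in every configuration. Section 5 analyses the film, and Section 6 combines it with the drag on the rest of the filaments. Section 7 treats the motion of the centerlines, and Section 8 the fluid.

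### 3.6 Comparison with the literature

The closest work is [9], from which we take the setting, the form $I_{\mathcal C}$ and the comparison with a line of Stokeslets. The local drag law is classical [1, 3]. Rigorous work on slender bodies includes the static theory of one fibre [12], the evolution of an elastic curve [13] and homogenization [5]. We know of no earlier derivation of the zero-thickness dynamics past a collision.

Lubrication forces between smooth bodies were computed formally in [4, 2], and the approximation was justified in [7]. Section 5 uses the same Couette–Poiseuille ansatz. We need remainders that stay bounded as $\delta\to0$ up to powers of $\varepsilon$, because here $\log(1/\delta)$ is itself of order $\varepsilon^{-2}L^{-1}$. Integrating the normal force in time to exclude contact is the method of [6, 8]. The bound on the normal velocity in (5.2) is of the type found by Starovoitov [14].

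The variable $\Gamma$ is an adhesion potential in the sense of Maury's gluey particle model [11, 10], which was obtained from a lubrication ODE by letting the viscosity vanish. Here the viscosity is fixed, we start from the Stokes equations, and the tangential law is part of the result. The conflict resolved by the sliding regime resembles the Painlevé paradox for dry friction [16]. For fibre simulations with postulated lubrication or mechanical contact laws, see [18, 17].

### 3.7 A few open problems

Our results stop at tangential contacts, contacts at an end, triple points and dependent constraints. The last case includes a second contact between the same two filaments, where (3.2) does not determine the forces. We do not prove uniqueness when several contacts are marginal at once or when (T1)–(T2) fail, and we give no rate of convergence.

The gaps in Theorem 3.3 are far below the roughness of real fibres. It would be interesting to see how the law changes with a slip length or a roughness depending on $\varepsilon$.

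## 4 Estimates which are uniform in the positions

### 4.1 Vector potentials near a curve

If $\mathcal C_i$ has ends, complete it to a smooth embedded closed curve $\tilde{\mathcal C}_i$ of fixed shape. Otherwise set $\tilde{\mathcal C}_i=\mathcal C_i$. Let $\rho_i$ be the distance to $\tilde{\mathcal C}_i$. Fix $\rho_*\in(0,1)$ such that the nearest point $\xi=\xi(x)$ is smooth on $\{\rho_i<2\rho_*\}$. For a Lipschitz divergence-free field $v$, set

$$K_iv(x)=\int_0^1(Dx_\sigma)^T\big(v(x_\sigma)\wedge(x-\xi)\big)\,d\sigma,\qquad x_\sigma=\xi+\sigma(x-\xi).$$

This is the Poincaré homotopy operator applied to the closed two-form associated with $v$. A two-form vanishes on a curve, so $\operatorname{curl}K_iv=v$. Moreover,

$$|K_iv|\lesssim\rho_i\|v\|_\infty,\qquad|\nabla K_iv|\lesssim\|v\|_\infty+\rho_i\|\nabla v\|_\infty.\tag{4.1}$$

If $v$ is smooth, and $v_\parallel,v_\perp$ are the tangential and normal parts of $v(\xi)$, then

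$$K_iv=\big(v_\perp+\tfrac12v_\parallel\big)\wedge(x-\xi)+O(\rho_i^2),\tag{4.2}$$

with a smooth remainder.

**Lemma 4.1.** *In every configuration there is a divergence-free $\varphi^\flat\in\dot H^1(\mathbb R^3)$, equal to $u^\flat$ on all the filaments, with $\|\nabla\varphi^\flat\|_{L^2}^2\lesssim1/L$.*

*Proof.* Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set

$$T_i^rv=\operatorname{curl}\big(\chi_0(\rho_i/r)K_iv\big)=\chi_0(\rho_i/r)\,v+\nabla[\chi_0(\rho_i/r)]\wedge K_iv.$$

By (4.1), $T_i^r$ is bounded for the norm $\|v\|_\infty+r\|\nabla v\|_\infty$, uniformly in $r\le\rho_*$. The field $T_i^rv$ equals $v$ on $\{\rho_i\le r\}$ and vanishes on $\{\rho_i\ge2r\}$. It also vanishes at $x$ whenever $v$ vanishes on the ball of radius $2r$ about $x$. Define

$$\varphi^r=u^\flat-(1-T_N^{r/4^N})\cdots(1-T_1^{r/4})u^\flat,\qquad\rho=\min_i\rho_i,\qquad\eta=4^{-N}/3.$$

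The $i$-th factor produces a field which vanishes on $\{\rho_i\le4^{-i}r\}$. The later factors reduce this radius by less than $\frac234^{-i}r$. Hence $\varphi^r=u^\flat$ on $\{\rho\le\eta r\}$. Also $\varphi^r=0$ on $\{\rho\ge r\}$, and $|\nabla\varphi^r|\lesssim1/r$.

Let $M\simeq L$ be the largest integer with $\eta^{M+1}\rho_*\ge\varepsilon$. Let $\varphi^\flat$ be the average of the $\varphi^{\eta^j\rho_*}$ over $1\le j\le M$. The shell $\{\eta^{j+1}\rho_*<\rho\le\eta^j\rho_*\}$ has volume $O(\eta^{2j})$, and $|\nabla\varphi^\flat|\lesssim(\eta^{-j}+j)/M$ there. Inside the last shell, $\varphi^\flat=u^\flat$. Summing gives $\|\nabla\varphi^\flat\|_{L^2}^2\lesssim1/M$. ∎

### 4.2 The energy estimate

Set $Y^\varepsilon=(q^\varepsilon)'$ and

$$D=L\|\nabla u^{\mathfrak p}\|_{L^2(\mathbb R^3)}^2,\qquad\mathfrak e=L^{-1/2}(1+D)^{1/2}.$$

The function $\mathfrak e(t)$ will control all the error terms.

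**Proposition 4.2.** *For $0\le s\le t<T^{\max}_\varepsilon$,*

$$|Y^\varepsilon|\lesssim1,\qquad\varepsilon|\omega_i|\lesssim\mathfrak e,\qquad\int_s^t\mathfrak e\lesssim L^{-1/2}(t-s+\varepsilon^2L).\tag{4.3}$$

*Proof.* For a function $w$ on a planar disc of radius $\rho_*$, the integral of $|w|^2$ over the concentric disc of radius $\varepsilon$ is at most $C\varepsilon^2L\|w\|_{H^1}^2$. Apply this on the normal discs of $\mathcal C_i$ and use $\dot H^1\subset L^6$. This gives $\int_{\mathcal S_i}|u^{\mathfrak p}|^2\lesssim\varepsilon^2D$. The kinetic energy $E$ therefore satisfies $E\lesssim\varepsilon^2(1+D)$.

The field $u^{\mathfrak p}+\varphi^\flat$ is an extension of $(v_i)_i$. By Lemma 4.1,

$$LE'\le-D+C\sqrt D+C\varepsilon L\sqrt E\le-\tfrac12D+C.$$

Thus $LE'+c\,\varepsilon^{-2}E\le C$. Since $E(0)\lesssim\varepsilon^2$, we get $E\lesssim\varepsilon^2$ for all times. Integration then gives $\int_s^tD\lesssim t-s+\varepsilon^2L$, which implies the last bound in (4.3).

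The mean of $v_i$ over a cross-section is its value on the centerline, so $\varepsilon^2|Y^\varepsilon|^2\lesssim E$. Finally, $\nabla u^{\mathfrak p}=\nabla v_i-\nabla u^\flat$ in $\mathcal S_i$, so $\varepsilon^2|\omega_i|^2\lesssim D/L+\varepsilon^2$. ∎

This proves the first assertion of Theorem 3.3.

## 5 Lubrication between two crossing filaments

We work in variables $X=(y,z)\in\mathbb R^2\times\mathbb R$ rescaled by $\varepsilon$, in the cylinder $\mathcal O=\{|y|<\frac18,\ |z|<\frac18\}$. Subscripts $h$ and $z$ denote horizontal and vertical components, and $y^\perp=e_z\wedge y$.

Let $0<\delta<\delta_0:=1/100$. The lower solid is $\{z\le-g_1(y)\}$, the upper solid is $\{z\ge\delta+g_2(y)\}$, and $G$ is the gap between them. We assume that, for $\alpha=1,2$,

$$g_\alpha(0)=0,\quad\nabla g_\alpha(0)=0,\quad g_\alpha=1-\sqrt{1-(\tau_\alpha^\perp\cdot y)^2}+O(\varepsilon)\ \text{ in every }C^j.\tag{5.1}$$

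Here $\tau_1,\tau_2$ are horizontal unit vectors making an angle $\theta$, with $\tau_1\wedge\tau_2=\sin\theta\,e_z$ and $\sin\theta\ge c>0$. Set

$$A_\alpha=\nabla^2g_\alpha(0),\quad A=A_1+A_2,\quad\ell=\log\frac1\delta,\quad\kappa=\frac{12\pi}{\operatorname{tr}A\,\sqrt{\det A}}=\frac{6\pi}{\sin\theta}+O(\varepsilon),$$

and define $B$ by (3.1). Fix $\beta\in C_c^\infty(\mathcal O)$ which equals $1$ on $\frac12\mathcal O$ and coincides in $G$ with a radial function $\chi(y)$.

**Lemma 5.1.** *Let $u\in H^1(\mathcal O)$ be divergence-free, equal to $0$ in the lower solid and to $W=V+\omega\wedge X$ in the upper one. Set $\mathcal N=\|\nabla u\|_{L^2(\mathcal O)}$. Then*

$$|\omega|+\ell^{1/2}|V_h|+\delta^{-1/2}|V_z|\lesssim\mathcal N.\tag{5.2}$$

*Moreover, there is a horizontal vector $b$ with $|b|\lesssim|\omega|$ such that the following holds. For each rigid field $\tilde W=\tilde V+\tilde\omega\wedge X$ there are a smooth field $\Psi^{\rm up}$ and a field $\Psi^{\rm gap}\in W^{2,\infty}(\mathcal O)$ with these properties.*

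1. *$\operatorname{curl}\Psi^{\rm up}=\tilde W$ in $\mathcal O$. The field $\Psi^{\rm gap}$ equals $0$ in the lower solid and $\Psi^{\rm up}$ in the upper one.*
2. *$\|\Psi^{\rm up}\|_{C^2(\mathcal O)}+\|\Psi^{\rm gap}\|_{W^{2,\infty}(\mathcal O\setminus\frac12\mathcal O)}\lesssim|\tilde V|+|\tilde\omega|$.*
3. *The field $\phi=\operatorname{curl}\Psi^{\rm gap}$ satisfies*
$$\int_G\chi\nabla u:\nabla\phi=\tilde V_z\Big(\frac{\kappa V_z}\delta+\frac{6\pi\ell\cos\theta}{\sin^2\theta}\,\omega_z\Big)+\frac{6\pi\ell}{\sin\theta}\,\tilde V\cdot(BV+b)+\mathcal R,\tag{5.3}$$
*where $|\mathcal R|\lesssim|\tilde V|\big((1+\varepsilon\sqrt\ell)\mathcal N+\varepsilon\ell|\omega|\big)+|\tilde\omega|\sqrt\ell\,\mathcal N$.*

*Proof.* Put $H=\delta+g_1+g_2$, $\zeta=(z+g_1)/H$ and $w=(\delta+|y|^2)^{1/2}$. Then $H\simeq w^2$, $|\nabla g_\alpha|\lesssim w$, and $|\nabla_y^j\zeta|\lesssim w^{-j}$ in $G$. The third derivatives of $g_\alpha$ at $0$ are $O(\varepsilon)$. We often use

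$$\int w^{-1}dy\lesssim1,\qquad\int w^{-2}dy\simeq\ell,\qquad\int w^{-3}dy\lesssim\delta^{-1/2}.$$

Since $u$ vanishes in the lower solid, Poincaré's inequality gives $U:=|V|+|\omega|\lesssim\mathcal N$.

*Step 1: The flux through the film.* Associate with $W$ the functions

$$a(y)=W_h(y,\delta+g_2(y)),\qquad\mathsf s(y)=W_z-a\cdot\nabla g_2+\tfrac12\operatorname{div}(Ha).$$

Note that $W_z$ does not depend on $z$. Taylor expansion gives $a=V_h+\omega_zy^\perp+O(Uw^2)$ and

$$\mathsf s=V_z+(\omega\wedge y)_z+\tfrac12(V_h+\omega_zy^\perp)\cdot(A_1-A_2)y+O\big(U(\varepsilon w^2+w^3)\big).\tag{5.4}$$

Integrating across the gap, define

$$P=\int u_h\,dz-\tfrac12Ha=\tfrac12H\int(1-2\zeta)\,\partial_zu_h\,dz.$$

Incompressibility and the Cauchy–Schwarz inequality give

$$\operatorname{div}P=-\mathsf s,\qquad\int\Big(\frac{|a|^2}H+\frac{|P|^2}{H^3}\Big)dy\lesssim\mathcal N^2.\tag{5.5}$$

The bound on $a$ yields $\ell|V_h|^2\lesssim\mathcal N^2$. Testing the equation for $P$ with a bump function of $y/\sqrt\delta$ yields $\delta|V_z|\lesssim\delta^{3/2}\mathcal N$. This proves (5.2).

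*Step 2: The test fields.* Associate $\tilde a,\tilde{\mathsf s}$ with $\tilde W$ in the same way. Let $\tilde P(y)$ be a smooth field with $\operatorname{div}\tilde P=-\tilde{\mathsf s}$, to be chosen below. Set $\phi_h=0$ in the lower solid, $\phi_h=\tilde W_h$ in the upper one, and

$$\phi_h=\zeta\tilde a+6\zeta(1-\zeta)\tilde P/H\quad\text{in }G.$$

Let $\Phi=\int_{-1/8}^z\phi_h\,dz'$ and $\Psi^{\rm gap}=(\Phi_2,-\Phi_1,0)$, so that $\phi=(\phi_h,-\operatorname{div}_y\Phi)$. In the upper solid,

$$\Phi=\tfrac12H\tilde a+\tilde P+\int_{\delta+g_2}^z\tilde W_h\,dz'.$$

Read on all of $\mathcal O$, this formula defines $\Psi^{\rm up}$. Its curl is $\tilde W$ by the equation for $\tilde P$. Properties 1 and 2 follow, because our choices of $\tilde P$ will have uniformly bounded derivatives.

We use the right inverse of the divergence $\mathcal Bf(y)=y\int_0^1\sigma f(\sigma y)\,d\sigma$. By linearity we may treat rotations and translations separately.

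If $\tilde V=0$, then $\tilde{\mathsf s}(0)=0$, and we take $\tilde P=-\mathcal B\tilde{\mathsf s}=O(|\tilde\omega||y|^2)$. Then $|\nabla\phi|\lesssim|\tilde\omega|w^{-2}$ in $G$. Hence $\|\nabla\phi\|_{L^2(G)}\lesssim|\tilde\omega|\sqrt\ell$, which proves (5.3) in this case.

From now on $\tilde\omega=0$ and $|\tilde V|\le1$, so that $\tilde{\mathsf s}=\tilde V_z+\frac12\tilde V_h\cdot\nabla(g_1-g_2)$. Define

$$p=\frac1{H^2}\Big(12\,\mathsf c\cdot y-\frac{6\tilde V_z}{\operatorname{tr}A}\Big),\qquad\mathsf c=\tfrac12\big(A+2(\operatorname{tr}A)\,\mathrm{Id}\big)^{-1}(A_2-A_1)\tilde V_h,$$

and

$$P_0=-\tfrac1{12}H^3\nabla p=-H\mathsf c+2(\mathsf c\cdot y)\nabla H-\frac{\tilde V_z}{\operatorname{tr}A}\nabla H.$$

Then

$$\operatorname{div}P_0=\mathsf c\cdot\nabla H+2(\mathsf c\cdot y)\Delta H-\tilde V_z\frac{\Delta H}{\operatorname{tr}A}=-\tilde{\mathsf s}+O(\varepsilon|y|+|y|^2).$$

We take $\tilde P=P_0+P_1$, where $P_1=-\mathcal B(\tilde{\mathsf s}+\operatorname{div}P_0)=O(\varepsilon|y|^2+|y|^3)$. Since $|\tilde P|\lesssim w$, we have in $G$

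$$|\nabla_y^j\phi_h|\lesssim w^{-1-j}\quad(j\le2),\qquad|\nabla_y\phi_z|\lesssim w^{-1}.$$

*Step 3: Reduction to an explicit integral.* Both fields are divergence-free, so

$$\nabla u:\nabla\phi=\partial_zu_h\cdot\partial_z\phi_h+\big(\nabla_yu_h:\nabla_y\phi_h+\operatorname{div}_yu_h\operatorname{div}_y\phi_h\big)+\nabla_yu_z\cdot\nabla_y\phi_z.$$

The last term contributes $O(\mathcal N)$, since $\int_Gw^{-2}\lesssim1$.

In the bracket, integrate by parts in $y$. We have $\|u_h\|_{L^2_z}\le H\|\partial_zu_h\|_{L^2_z}$, so the volume term is at most $C\int_Gw^{-3}|u_h|\lesssim\mathcal N$. There is no term from the lower boundary. The term from the upper boundary is at most $C\int w^{-2}|\nabla g_2||a|\,dy\lesssim U$.

The integral of the first term across the gap is exactly

$$\frac{\tilde V_h\cdot a}H+\frac{12\,\tilde P\cdot P}{H^3}.$$

By (5.5), $P_1$ contributes at most $C\mathcal N(\int|P_1|^2H^{-3})^{1/2}\lesssim(1+\varepsilon\sqrt\ell)\mathcal N$. The contribution of $P_0$ is $-\int\chi\nabla p\cdot P=-\int\chi p\,\mathsf s+O(\mathcal N)$. Therefore

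$$\int_G\chi\nabla u:\nabla\phi=\int\chi\Big(\frac{\tilde V_h\cdot a}H-p\,\mathsf s\Big)dy+O\big((1+\varepsilon\sqrt\ell)\mathcal N\big).\tag{5.6}$$

*Step 4: Evaluation.* Let $H_0=\delta+\frac12y\cdot Ay$, so that $H=H_0(1+O(\varepsilon w+w^2))$. Use polar coordinates in the variable $A^{1/2}y$. Up to errors $O(1)$,

$$\int\frac\chi{H_0^2}=\frac{2\pi}{\delta\sqrt{\det A}},\qquad\int\frac\chi{H_0}=\frac{2\pi\ell}{\sqrt{\det A}},\qquad\int\chi\frac{y\otimes y}{H_0^2}=\frac{2\pi\ell\,A^{-1}}{\sqrt{\det A}}.$$

Choose axes in which $\tau_{1}^\perp=(\cos\frac\theta2,-\sin\frac\theta2)$ and $\tau_{2}^\perp=(\cos\frac\theta2,\sin\frac\theta2)$. They are parallel to $\tau_1-\tau_2$ and $\tau_1+\tau_2$. Up to $O(\varepsilon)$,

$$A=\begin{pmatrix}1+\cos\theta&0\\0&1-\cos\theta\end{pmatrix},\qquad A_2-A_1=\begin{pmatrix}0&\sin\theta\\\sin\theta&0\end{pmatrix}.$$

For $\tilde V=e_z$, the integral on the right of (5.6) is $\frac6{\operatorname{tr}A}\int\chi\,\mathsf sH^{-2}$. Replace $H$ by $H_0$ and drop the remainder in (5.4). This costs $O(\delta^{-1/2}|V_z|+(1+\varepsilon\ell)U)$, which is admissible by (5.2). The terms linear in $y$ integrate to zero, and $V_z$ gives $\kappa V_z/\delta$. The remaining term is, up to admissible errors,

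$$\tfrac32\,\omega_z\sin\theta\int\chi\,\frac{y_2^2-y_1^2}{H_0^2}=\frac{6\pi\ell\cos\theta}{\sin^2\theta}\,\omega_z+O\big((1+\varepsilon\ell)|\omega|\big).$$

For horizontal $\tilde V$, we have $|p|\lesssim w^{-3}$. The term $V_z$ in (5.4) contributes $O(\delta^{-1/2}|V_z|)$, and the terms of order $w^2$ contribute $O(U)$. The term $(\omega\wedge y)_z$ gives a linear form in $\tilde V_h$ of size $O(\ell|\omega|)$, which defines $b$. Up to $O(U+\varepsilon\ell|V_h|)$, what remains is

$$\frac{2\pi\ell}{\sin\theta}\,\tilde V_h\cdot\Big(\mathrm{Id}+3(A_2-A_1)(A^2+4A)^{-1}(A_2-A_1)\Big)V_h.$$

The matrix in parentheses is $\operatorname{diag}\big(\frac{8+2\cos\theta}{5-\cos\theta},\frac{8-2\cos\theta}{5+\cos\theta}\big)=3B$, up to $O(\varepsilon)$. By (5.2), all these errors are admissible. ∎

## 6 Forces on the filaments near a regular configuration

Let $\mathcal U$ be a small neighbourhood of a regular configuration, whose contacts we index by $k$. In this section $t<T_\varepsilon^{\max}$ and $q^\varepsilon(t)\in\mathcal U$. Geometric quantities are evaluated at $q^\varepsilon(t)$.

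The filaments are disjoint, so we can orient $n_k$ to have $d_k>2\varepsilon$. Set $\delta_k=d_k/\varepsilon-2$, and call $k$ *tight* if $\delta_k<\delta_0$.

At a tight contact between $\mathcal S_i$ and $\mathcal S_j$, write $x=x_k^-+\varepsilon n_k+\varepsilon X$ with $e_z=n_k$. After reversing $\tau_j$ if necessary, we are in the setting of Section 5. Let $\mathcal O_k$ and $\beta_k$ be the corresponding cylinder and cutoff. The field $u_k=u^{\mathfrak p}+u^\flat-v_i$, as a function of $X$, satisfies the assumptions of Lemma 5.1. By (4.3),

$$\mathcal N\lesssim\varepsilon^{-1/2}\mathfrak e,\qquad|\omega|\lesssim\mathfrak e,\qquad V_z=d_k'=\varepsilon\delta_k',\qquad|V-J_kY^\varepsilon|\lesssim\mathfrak e.\tag{6.1}$$

### 6.1 Construction of an extension

**Lemma 6.1.** *Let $Z_1,\dots,Z_N$ be smooth divergence-free fields, bounded with their derivatives near the curves, such that each $Z_j-Z_i$ is rigid. There is an extension $\varphi$ of $Z$ such that*

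$$L\int\nabla u^{\mathfrak p}:\nabla\varphi=\sum_iI_{\mathcal C_i}[Y_i^\varepsilon-u^\flat,Z_i]+\varepsilon L\sum_{k\text{ tight}}\int_G\chi\nabla u_k:\nabla\phi_k\,dX+O(\mathfrak e),$$

*where $\phi_k$ is the field of Lemma 5.1 for $\tilde W=Z_j-Z_i$.*

*Proof.* *Step 1: The fields along the filaments.* Fix $i$. Let $r(x)$ be the minimum of $1$ and of $\varepsilon$ plus the distance from $x$ to the ends and the contact points of $\mathcal C_i$. Consider two closed sets:

- $F_1$ is the filament $\mathcal S_i$;
- $F_0$ is the union of the other filaments, of $\{\rho_i\ge\rho_*\}$, and of the points of $\tilde{\mathcal C}_i$ at distance at least $\varepsilon$ from $\mathcal C_i$.

Remove from both sets the cylinders $\frac14\mathcal O_k$ of the tight contacts involving $i$. Then

$$\operatorname{dist}(x,F_0)+\operatorname{dist}(x,F_1)\gtrsim r(x).$$

Indeed, at distances much larger than $\varepsilon$ from a contact this follows from transversality. At scale $\varepsilon$, the filaments are close to two non-parallel round cylinders with disjoint interiors, which can touch only at the origin.

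Recall that any closed set has a regularized distance $\Delta$, comparable to the distance and satisfying $|\nabla^j\Delta|\lesssim\Delta^{1-j}$, with universal constants [15, Chapter VI]. Let $\vartheta_i$ be a cutoff function of the ratio of the regularized distances to $F_1$ and $F_0$. We obtain $\vartheta_i=1$ within distance $cr$ of $F_1$, $\vartheta_i=0$ within distance $cr$ of $F_0$, and $|\nabla^j\vartheta_i|\lesssim r^{-j}$.

Choose $\Theta(\rho)$ equal to $1$ for $\rho\le\varepsilon$ and to $L^{-1}\log(1/\rho)$ for $\rho\ge2\varepsilon$, with $L|\Theta^{(j)}|\lesssim\rho^{-j}$ for $j=1,2$. Set

$$\Psi_i=K_iZ_i,\qquad\varphi_i=\operatorname{curl}\Big(\big(1-\textstyle\sum_k\beta_k\big)\,\vartheta_i\,\Theta(\rho_i)\,\Psi_i\Big),$$

where the sum is over the tight contacts involving $i$. This field vanishes on the other filaments. On $\mathcal S_i$ it equals $Z_i-\sum_k\operatorname{curl}(\beta_k\Psi_i)$.

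*Step 2: Comparison with a line of Stokeslets.* Let $\mathcal C_i^\varepsilon$ be $\mathcal C_i$ shortened by $\varepsilon$ at each end, and let $U_i=U_{\mathcal C_i^\varepsilon}[Z_i]$. We claim that

$$\|\nabla(L\varphi_i-U_i)\|_{L^2(\mathbb R^3\setminus\mathcal S_i)}+\|L\nabla\varphi_i\|_{L^2(\mathcal S_i)}\lesssim1.\tag{6.2}$$

Take $c$ small and then $C$ large. The set $\{r\le C\varepsilon\}$ has volume $O(\varepsilon^3)$, and the fields in (6.2) are $O(L/\varepsilon)$ there. We split its complement into three parts.

Where $\operatorname{dist}(x,\mathcal C_i)\ge cr$, we have $\rho_i\gtrsim r$ on the support of $\vartheta_i$. Both gradients are then $O((1+|\log r|)/r)$. Also $\varphi_i$ has bounded support, and $\nabla U_i=O(|x|^{-2})$ at infinity. These bounds are square integrable, uniformly in $\varepsilon$.

Where $\operatorname{dist}(x,\mathcal C_i)<cr$, we have $\vartheta_i=1$ and $\beta_k=0$. If moreover $\rho_i\le2\varepsilon$, the fields in (6.2) are $O(1/\varepsilon)$, on a set of volume $O(\varepsilon^2)$.

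In the remaining part, $2\varepsilon<\rho_i<cr$. Put $e=(x-\xi)/\rho_i$. By (4.2),

$$L\varphi_i=\log(1/\rho_i)Z_i-\rho_i^{-1}e\wedge\Psi_i=\log(1/\rho_i)Z_i(\xi)+(e\cdot Z_i(\xi))\,e+\text{remainder},$$

where the remainder has gradient $O(1+|\log\rho_i|)$. For a straight line and a constant $Z_i$, the two main terms are, up to a constant, the Stokes flow generated by the line force $\mathsf k(\tau)Z_i$. Freezing the tangent and $Z_i$ at $\xi$ changes their gradient by $O(1+|\log\rho_i|)$.

Now do the same in the integral defining $\nabla U_i(x)$. At arc length $|s|\le c'r$ from $\xi$, replacing the curve by its tangent and freezing the density changes the integrand by $O((\rho_i+|s|)^{-1})$. The rest of the curve and of the tangent line contributes $O(1/r)$. Thus $|\nabla(L\varphi_i-U_i)|\lesssim|\log\rho_i|+1/r$ in this part, and (6.2) follows.

The field $u^{\mathfrak p}$ is divergence-free, and it is Lipschitz near $\mathcal C_i^\varepsilon$. Hence

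$$\int\nabla u^{\mathfrak p}:\nabla U_i=I_{\mathcal C_i^\varepsilon}[u^{\mathfrak p},Z_i]=I_{\mathcal C_i}[Y_i^\varepsilon-u^\flat,Z_i]+O(\varepsilon).$$

In $\mathcal S_i$ we have $|\nabla U_i|\lesssim1/\rho_i$, so $\mathcal S_i$ contributes $O(\varepsilon(1+|\omega_i|))=O(\mathfrak e)$ to the left-hand side. With (6.2), this gives

$$L\int\nabla u^{\mathfrak p}:\nabla\varphi_i=I_{\mathcal C_i}[Y_i^\varepsilon-u^\flat,Z_i]+O(\mathfrak e).\tag{6.3}$$

*Step 3: The fields at the contacts.* At a tight contact, use the variable $X$ and divide $\Psi_i,\Psi_j$ by $\varepsilon$. They are then bounded on $\mathcal O$ with their derivatives. The field $\Psi_j-\Psi_i-\Psi^{\rm up}$ is curl-free, so it equals $\nabla f$ with $f$ bounded in $C^3$. Set

$$\varphi^k=\operatorname{curl}\big(\beta(\Psi_i+\Psi^{\rm gap})\big)+\nabla\beta\wedge\nabla(\vartheta_jf).$$

This field is divergence-free and supported in $\mathcal O$. It equals $\operatorname{curl}(\beta\Psi_i)$ on $\mathcal S_i$ and $\operatorname{curl}(\beta\Psi_j)$ on $\mathcal S_j$. Therefore $\varphi=\sum_i\varphi_i+\sum_k\varphi^k$ is an extension of $Z$.

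By Lemma 5.1, $\nabla\varphi^k=\mathbf 1_G\,\chi\nabla\phi_k+O(1)$. Also $\|\varphi^k\|_{L^1}\lesssim1$, since $|\phi_k|\lesssim1/w$ in $G$. The difference $u_k-u^{\mathfrak p}$ has Laplacian $O(\varepsilon^2)$ in the variable $X$. After an integration by parts and a change of scale,

$$L\int\nabla u^{\mathfrak p}:\nabla\varphi^k\,dx=\varepsilon L\Big(\int_G\chi\nabla u_k:\nabla\phi_k\,dX+O(\mathcal N+\varepsilon^2)\Big).$$

The error is $O(\mathfrak e)$ by (6.1). Adding (6.3) proves the lemma. ∎

### 6.2 The contact forces

The coefficient $\kappa_k$ of Section 5 is computed from the curvatures of the two tubes at $x_k^\pm\mp\varepsilon n_k$. It is a smooth function of $(q,\varepsilon)$, equal to $6\pi/\sin\theta_k$ at $\varepsilon=0$. Define

$$\Gamma_k^\varepsilon=\varepsilon^2L\,\kappa_k\log^+(\delta_0/\delta_k),\qquad\mu_k^\varepsilon=\Gamma_k^\varepsilon/\varepsilon.\tag{6.4}$$

**Proposition 6.2.** *One has*

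$$\Gamma_k^\varepsilon|J_kY^\varepsilon|+\mu_k^\varepsilon|d_k'|\lesssim(1+\Gamma_k^\varepsilon)\,\mathfrak e.\tag{6.5}$$

*Moreover, for almost every $t$ there are vectors $b_k\perp n_k$ with $|b_k|\lesssim\mathfrak e$ such that the forces*

$$\lambda_k^\varepsilon=(\Gamma_k^\varepsilon)'n_k-\mu_k^\varepsilon(B_kJ_kY^\varepsilon+b_k)\tag{6.6}$$

*have the following property. Every $Z\in T_{q^\varepsilon}\mathcal Q$ has an extension $\varphi$ with*

$$\Big|L\int\nabla u^{\mathfrak p}:\nabla\varphi-\langle Y^\varepsilon-Y^\flat,Z\rangle+\sum_k\lambda_k^\varepsilon\cdot J_kZ\Big|\lesssim\Big(1+\sum_k\Gamma_k^\varepsilon\Big)\mathfrak e\,|Z|.$$

*Proof.* Almost everywhere on the set of times where $k$ is not tight, $\Gamma_k^\varepsilon$ and $\lambda_k^\varepsilon$ vanish. So fix a tight contact, and drop the indices $k$ and $\varepsilon$. Note that $\Gamma\lesssim\varepsilon^2L\ell\lesssim1+\Gamma$. By (5.2) and (6.1),

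$$|JY|\lesssim\big(1+(\varepsilon\ell)^{-1/2}\big)\mathfrak e,\qquad\mu|d'|\lesssim\sqrt\varepsilon\,L\,\ell\sqrt\delta\;\mathfrak e.$$

These bounds imply (6.5).

Let $|Z|\le1$. By Lemma 6.1, it remains to compute $\varepsilon L$ times (5.3). Here

$$\tilde V_z=n\cdot JZ,\qquad\tilde V=JZ+O(\varepsilon),\qquad\tilde\omega=O(\varepsilon).$$

By (6.1), the remainder satisfies

$$\varepsilon L|\mathcal R|\lesssim\Big(\sqrt\varepsilon L+\sqrt{\varepsilon L}\,\sqrt{\varepsilon^2L\ell}+\varepsilon^2L\ell\Big)\mathfrak e\lesssim(1+\Gamma)\mathfrak e.$$

We also have $6\pi\varepsilon L\ell/\sin\theta=\mu+O(\Gamma+\varepsilon L)$. By (6.1) and (6.5), the tangential term is therefore

$$\mu(BJY+b_k)\cdot JZ+O((1+\Gamma)\mathfrak e),\qquad b_k=b+B(V-JY).$$

For the normal term, let $\Omega=n\cdot(\omega_j-\omega_i)$, so that $\omega_z=\varepsilon\Omega$. The rotation of a straight rod about its axis does not contribute to $\Omega$. Hence $\Omega$ is a bounded linear function of $Y$.

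If $d=0$ and $JY=0$, the relative motion is a rotation about the crossing point. Differentiating $\tau_i\cdot\tau_j$ then gives $\theta'=\Omega$. By smoothness and linearity, in general $\theta'=\Omega+O(|JY|+d)$. Since $d\lesssim\varepsilon$,

$$\kappa'=-\frac{6\pi\cos\theta}{\sin^2\theta}\,\Omega+O(|JY|+\varepsilon).$$

Differentiate (6.4), and use $V_z=\varepsilon\delta'$ and (6.5). This gives

$$\Gamma'=-\varepsilon L\Big(\frac{\kappa V_z}\delta+\frac{6\pi\ell\cos\theta}{\sin^2\theta}\,\omega_z\Big)+O((1+\Gamma)\mathfrak e).$$

Up to the sign and the factor $\varepsilon L$, this is the coefficient of $\tilde V_z$ in (5.3). ∎

## 7 Asymptotic behaviour of the filament centerlines

### 7.1 The contact system

We prove assertions 1–3 of Theorem 3.3. Let $T<T^*$. Cover $[0,T]$ by finitely many consecutive overlapping compact intervals $I$, on each of which $q^\varepsilon$ stays in a neighbourhood $\mathcal U$ as in Section 6.

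Let $s\le t$ in $I\cap[0,T^{\max}_\varepsilon)$, and let $Z$ be a smooth vector field on $\mathcal U$. Apply (2.1) and Proposition 6.2 to $Z(q^\varepsilon)$, and integrate the inertial term by parts in time. The momenta are $O(\varepsilon^2)$, since $E\lesssim\varepsilon^2$, and $q^\varepsilon$ is uniformly Lipschitz. Using (4.3), we obtain

$$\Big|\int_s^t\Big(\langle Y^\varepsilon-Y^\flat,Z\rangle-\sum_k\lambda_k^\varepsilon\cdot J_kZ\Big)\Big|\lesssim\|Z\|_{C^1}\Big(\varepsilon^2L+\frac{1+\bar\Gamma}{\sqrt L}\,(t-s+\varepsilon^2L)\Big),\tag{7.1}$$

where $\bar\Gamma=\max_k\sup_{[s,t]}\Gamma_k^\varepsilon$.

By regularity, there is a smooth field $Z^k$ with $J_kZ^k=n_k$ and $J_lZ^k=0$ for $l\ne k$. For this field the contact term in (7.1) is exactly $(\Gamma_k^\varepsilon)'$. Suppose that the $\Gamma_k^\varepsilon$ are bounded at the left end of $I$. The term $\bar\Gamma/\sqrt L$ can then be absorbed, and we get

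$$\Gamma_k^\varepsilon\lesssim1,\qquad|\Gamma_k^\varepsilon(t)-\Gamma_k^\varepsilon(s)|\lesssim t-s+\varepsilon^2L.\tag{7.2}$$

Consequently all gaps stay above $\exp(-C/(\varepsilon^2L))$, and the solution exists throughout $I$. This lower bound also provides the hypothesis on the next interval. There is no contact at time $0$, so assertion 1 follows by induction.

Extract a subsequence along which the orientations of the $n_k$ on each $I$ are fixed and the $\Gamma_k^\varepsilon$ converge uniformly. By (7.2), the limits $\Gamma_k$ are Lipschitz. Definition (6.4) gives assertion 3, as well as $d_k\ge0$, $\Gamma_k\ge0$ and $d_k\Gamma_k=0$.

Since $Y^\varepsilon\rightharpoonup q'$ weakly-$*$, we can pass to the limit in (7.1) for three choices of $Z$.

- Take $Z$ in the common kernel of the $J_k$. Then $q'-Y^\flat$ is orthogonal to this kernel. Hence $q'-Y^\flat=\sum_kJ_k^*\lambda_k$, with unique bounded $\lambda_k$.
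- Take $Z=Z^k$. Then $\Gamma_k'=\lambda_k\cdot n_k$.
- On a compact interval where $d_k>0$, take $Z$ with $J_kZ$ arbitrary and $J_lZ=0$ for $l\ne k$. There $\lambda_k^\varepsilon=0$ for small $\varepsilon$, so $\lambda_k=0$.

Finally, (6.5) and (4.3) give $J_kq'=0$ where $\Gamma_k>0$. A diagonal extraction as $T\uparrow T^*$ completes the proof. ∎

**Remark 7.1.** In the absence of contacts, these arguments use only that each filament lies between two round tubes of radii comparable to $\varepsilon$. They therefore give the convergence of the centerlines to the solution of $q'=Y^\flat$ before $\hat T$ for all the cross-sections of [9], also when the centerlines are straight. This answers [9, Open Problem 3.6] as far as the motion of the centerlines is concerned.

### 7.2 The fast dynamics of the friction coefficient

Suppose that exactly one contact is marginal at a time $t_0<T^*$, and drop its index. We work on a short interval $I$ around $t_0$ on which the other contacts are hinged, with the notations of Section 3.4. By (6.5), $|Y^\varepsilon-\Pi Y^\varepsilon|\lesssim\mathfrak e$. We write $d^\varepsilon=d(q^\varepsilon)$.

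For $m\ge0$, define $z^m\in\mathbb R^3$ and $a^m>0$ by

$$n\cdot z^m=1,\qquad(R+mB)z^m=a^mn.$$

These are smooth in $q$ and Lipschitz in $m$, with uniform bounds. The tangential part of $z^m$ is $O(1/(1+m))$.

**Lemma 7.2.** *For $s\le t$ in $I$, the two integrals*

$$\int_s^t\Big(\varepsilon(\mu^\varepsilon)'-a^0(d^\varepsilon)'-\Lambda^{\mu^\varepsilon}\Big),\qquad\int_s^t\Big(JY^\varepsilon-V^{\mu^\varepsilon}-(d^\varepsilon)'z^0\Big),$$

*with coefficients evaluated at $q^\varepsilon$, are $O\big(L^{-1/2}(t-s)+\varepsilon^2L\big)$.*

*Proof.* It suffices to treat intervals of length at most $\varepsilon^{3/2}$. Indeed, summing over a subdivision adds an error $O(\sqrt\varepsilon L(t-s))$. On such an interval set $m=\mu^\varepsilon(s)$. By (7.2), $|\mu^\varepsilon-m|\lesssim\sqrt\varepsilon$.

Write $JY^\varepsilon=V^m+(d^\varepsilon)'z^m+\Xi$, so that $\Xi\perp n$. Let $z(q)$ be bounded in $C^1$, with tangential part $O(1/(1+m))$. Use $Z=\Pi J^*Rz$ in (7.1). The hinged contacts do not contribute, $JZ=z$, and

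$$\langle Y^\varepsilon-Y^\flat,Z\rangle=R(JY^\varepsilon-V^\flat)\cdot z+O(\mathfrak e).$$

In (6.6), the term $\mu^\varepsilon b_k\cdot z$ is $O(\mathfrak e)$ by the assumption on $z$. With (3.3), we find

$$\int_s^t\Big(\big(\Lambda^m+a^m(d^\varepsilon)'-\varepsilon(\mu^\varepsilon)'\big)n+(R+mB)\Xi\Big)\cdot z=O\big(L^{-1/2}(t-s)+\varepsilon^2L\big).$$

First take $z=z^m$. The term containing $\Xi$ then vanishes. Next, for a fixed vector $e$, take $z\perp n$ such that $(R+mB)z-e$ is parallel to $n$. The integrand then equals $\Xi\cdot e$.

It remains to replace $\Lambda^m,V^m$ by $\Lambda^{\mu^\varepsilon},V^{\mu^\varepsilon}$, and $a^m,z^m$ by $a^0,z^0$. This changes the integrands by $O(\sqrt\varepsilon+m|(d^\varepsilon)'|)$, which is $O(\mathfrak e)$ by (6.5). ∎

We draw four consequences. From now on $\Lambda^m$ and $Y^m$ are evaluated at $(t,q(t))$.

**(a) Averaged equations.** Let $\nu_t$ be the Young measure on $[0,\infty]$ generated by any subsequence of $\mu^\varepsilon$. Lemma 7.2 gives

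$$\Gamma'-a^0d'=\int\Lambda^m\,d\nu_t(m),\qquad q'=\int Y^m\,d\nu_t(m)+O(|d'|).\tag{7.3}$$

For the second identity we also used $q'=\Pi Y^\flat+\Pi J^*R(Jq'-V^\flat)$, which follows from (3.2).

**(b) The sign decides the regime.** If $\int\Lambda^m d\nu_t>0$ almost everywhere on $(t_0,t_1)$, the contact is hinged there. Indeed, where $d>0$ we have $\Gamma'=0$, hence $d'<0$. Since $d(t_0)=0$, this forces $d=0$, and then $\Gamma'>0$. Symmetrically, if the integral is negative, the contact is open.

**(c) Barriers.** Let $0<m'\le m''<\infty$, and suppose that $\Lambda^m>0$ for $m\in[m',m'']$ on a compact time interval. Then the following holds for small $\varepsilon$. If $\mu^\varepsilon(s)\ge m'$ at some time $s$ of the interval, then $\mu^\varepsilon\ge m''$ from time $s+C\varepsilon$ to the end of the interval. The symmetric statement holds when $\Lambda^m<0$.

To see this, note that $\Lambda^m\ge c>0$ on a slightly larger range of $m$. While $\mu^\varepsilon$ is in that range, (6.5) gives $|(d^\varepsilon)'|\lesssim\mathfrak e$. Lemma 7.2 then gives

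$$\mu^\varepsilon(t_2)-\mu^\varepsilon(t_1)\ge\frac c{2\varepsilon}(t_2-t_1)-C\varepsilon L.$$

So $\mu^\varepsilon$ leaves the range upwards within a time $O(\varepsilon)$, and cannot descend inside it by more than $C\varepsilon L$.

**(d) Sliding.** Suppose that at $t_0$ the function $m\mapsto\Lambda^m$ has exactly one zero in $[m',m'']\subset(0,\infty)$, which is interior and has negative slope. Let $m(t,q)$ be its continuation, given by the implicit function theorem. Suppose also that $\mu^\varepsilon(t)\in[m',m'']$ for small $\varepsilon$, for each $t>t_0$ close to $t_0$.

Apply (c) on both sides of the zero, on a short interval ending at $t$. This shows that $\mu^\varepsilon(t)\to m(t,q(t))$. Hence $d=\Gamma=0$, and (7.3) gives $q'=Y^{m(t,q)}$.

### 7.3 Proof of Theorem 3.5

Take any sequence as in Theorem 3.3, with limit $(q,\Gamma)$. It suffices to show that this limit is the simple solution $(\hat q,\hat\Gamma)$.

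Let $t_0$ be the supremum of the times up to which the two agree and $\mu^\varepsilon(t)\to m(t)$ at every sliding time. Suppose that $t_0<T$. Then $q(t_0)=\hat q(t_0)$ is regular, so $t_0<T^*$. We show that just after $t_0$ the limit is in the same regime as $\hat q$, with convergence of $\mu^\varepsilon$ if it slides. Both then solve the same Lipschitz ODE, which contradicts the definition of $t_0$.

If no contact is marginal at $t_0$, this follows from (3.2). If $t_0$ lies inside a sliding phase, (c) keeps $\mu^\varepsilon$ near $m(t_0)$, and (d) applies.

Now let $t_0$ be a transition time. We treat $\sigma=+1$. For $\sigma=-1$, reverse the order of $[0,\infty]$ and exchange the roles of $d$ and $\Gamma$.

Let $[m_-,m_+]$ be a small neighbourhood of $m_0$ in $[0,\infty]$. If the zero $m_1$ of (T2) exists, fix $m_2$ slightly larger than $m_1$. We work on $[t_0-\eta,t_0+\eta]$ with $\eta$ small.

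*Step 1: Confinement.* For $t<t_0$ close to $t_0$, $\mu^\varepsilon(t)$ has a limit in $[0,\infty]$, and this limit tends to $m_0$ as $t\uparrow t_0$. If $m_0>0$, then $\Lambda^{m_-}>0$ by (T1). So (c) gives $\mu^\varepsilon\ge m_-$ on $[t_0,t_0+\eta]$. This is trivial if $m_0=m_-=0$. Likewise $\mu^\varepsilon\le m_2$ on this interval if $m_1$ exists, because $\Lambda^{m_2}<0$.

*Step 2: If $\nu_t$ is supported in $[m_-,m_+]$ on $(t_0,t_1)$, the contact is hinged there.* If $\Lambda^{m_0}>0$ at $t_0$, this follows from (b).

Otherwise $\Lambda^m$ is small on $[m_-,m_+]$. Almost everywhere, either $d'=0$ or $\Gamma'=0$. By (7.3), $d'$ is small and $q'$ is close to $Y^{m_0}$. By (T1), $t\mapsto\Lambda^m(t,q(t))$ is then strictly increasing for each $m\in[m_-,m_+]$. It is nonnegative at $t_0$, hence positive afterwards, and (b) applies.

If $m_0=\infty$, Steps 1 and 2 finish the proof. Assume from now on that $m_0<m_+<\infty$.

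*Step 3: Escape.* Fix $t_1\in(t_0,t_0+\eta)$. For small $\varepsilon$, $\mu^\varepsilon$ exceeds $m_+$ somewhere in $[t_0,t_1]$. Otherwise, along a subsequence, it would stay in $[m_-,m_+]$. This would give $\Gamma=\lim\varepsilon\mu^\varepsilon=0$ on $(t_0,t_1)$, contrary to Step 2.

By (c), $\mu^\varepsilon\ge m_+$ from time $t_1+C\varepsilon$ on, and $t_1>t_0$ is arbitrary. If $m_1$ does not exist, then $\Lambda^m>0$ on $[m_+,\infty]$, and the contact is hinged by (b). If $m_1$ exists, (d) applies on $[m_+,m_2]$, and the contact slides along the branch issued from $m_1$. This is the rule (T2). ∎

### 7.4 Proof of Proposition 3.6

At an impact with $n\cdot V^\flat<0$, we have $m_0=0$ and $\Lambda^0>0$. The matrix $\mathcal M$ is the sum of the mobilities of the contact point on the two curves.

For a straight rod, this mobility is symmetric and commutes with the rotations about the axis. So for two rods, $n$ is an eigenvector of $\mathcal M$. Then (3.3) gives $\Lambda^m=\Lambda^0>0$ for all $m$, and a hinge forms.

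For a unit circle, the metric has the eigenvalue $6\pi^2$ for translations in its plane, $8\pi^2$ for the normal translation, and $4\pi^2$ for rotations. The mobility of a point therefore has the eigenvalue $1/(6\pi^2)$ in the radial direction and $3/(8\pi^2)$ in the binormal direction.

Place two circles on opposite sides of the plane $n^\perp$, touching at one point with non-parallel tangents. Let $n$ be radial for the first circle, and halfway between the radial and binormal directions for the second. Then $n$ and $Rn$ are linearly independent. By (3.4), some $V^\flat$ gives $\Lambda^0>0>\Lambda^\infty$. The quadratic numerator of $\Lambda^m$ then has exactly one positive root, which is simple. So the rule selects sliding.

Every $V^\flat$ is produced by some background flow. Indeed, the curl of the main term in (4.2) extends any smooth field on a curve to a divergence-free field nearby. Let $\psi\ge0$ be a bump function on the second circle, supported away from the first. The map sending a rigid field $Z$ to the projection of $\psi Z$ on rigid fields is positive definite, hence onto.

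Running the decoupled motion backwards for a short time provides the initial position. All the conditions used are open in the data. ∎

## 8 Asymptotic behaviour of the fluid

It remains to prove assertion 4 of Theorem 3.3. Let $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and $w=S*\psi$. Then

$$\int u^{\mathfrak p}\cdot\psi=\int\nabla u^{\mathfrak p}:\nabla w.$$

Apply Lemma 6.1 with $Z_i=w$ for all $i$. The fields $\phi_k$ vanish. The difference $w-\varphi$ is divergence-free and vanishes on the filaments, so it is orthogonal to $u^{\mathfrak p}$ in $\dot H^1$. Hence

$$L\int u^{\mathfrak p}\cdot\psi=\sum_iI_{\mathcal C_i}[Y_i^\varepsilon-u^\flat,w]+O(\mathfrak e).$$

On $[0,T]$ with $T<T^*$, we have $\mathfrak e\to0$ in $L^1$, $q^\varepsilon\to q$ uniformly, and $Y^\varepsilon\rightharpoonup q'$ weakly-$*$. By the symmetry of $S$, the right-hand side converges, in the sense of distributions in time, to

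$$\sum_i\int U_{\mathcal C_i}[q_i'-u^\flat]\cdot\psi.$$

The estimates are uniform for $\psi$ in bounded sets of test functions, so they also apply to test functions depending on time. This completes the proof of Theorem 3.3. ∎
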